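\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\CL}{\mathsf{CL}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}[1]{\mathsf{#1}}
\newcommand{\el}{\mathrm{el}}
\newcommand{\fv}{\mathrm{fv}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\ia}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\hoare}[3]{\{#1\}\;#2\;\{#3\}}
\newcommand{\ltr}[3]{\{\!\!\{#1\}\!\!\}\;#2\;\{\!\!\{#3\}\!\!\}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Complete Reasoning about Reconfigurations\\ of Distributed Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

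\begin{abstract}
Ahrens, Bozga, Iosif and Katoen gave a Hoare calculus for programs that reconfigure a running distributed system, and a proof system for its havoc invariance side conditions. Their theorems concern soundness; ours concern completeness. We give a cyclic proof system for havoc invariance that is sound and complete for a class of inductive definitions covering rings, trees and networks of unbounded degree, such as stars. On this class havoc invariance is $2\EXP$-complete, and $\EXP$-complete for definitions of bounded width. A $2\EXP$ bound was previously known only for a smaller class of bounded-degree networks, with bounded width. Dropping either of the two hypotheses that define our class makes the problem undecidable. We also show that the Hoare calculus is incomplete over the original logic, and that a slightly amended calculus is relatively complete once inductive definitions may remove resources.
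\end{abstract}

\section{Introduction}

\paragraph{Proving reconfigurations correct.}
A reconfiguration program adds and removes components and connectors of a distributed system, which keeps running meanwhile. Ahrens, Bozga, Iosif and Katoen \cite{ABIK} verify such programs in Hoare's style. Their assertions come from a resource logic $\CL$, whose inductive predicates describe networks of any size. Any number of interactions may fire between two commands, so the assertion placed there must be \emph{havoc invariant}, that is, preserved by firing. The two theorems of \cite{ABIK} state the soundness of the Hoare calculus and of a second proof system, for havoc invariance. Neither says when a proof exists.

\paragraph{Deciding havoc invariance.}
Bozga, Bueri and Iosif \cite{BBIinv} showed that havoc invariance is undecidable in general and reduced it to entailment. With their entailment procedure \cite{BBIdec}, this gives an algorithm when the inductive rules are progressing, connected and equationally restricted, and the models are tight and of bounded degree. It runs in $2\EXP$ if the arity of predicates, the length of interactions and the number of predicate atoms per rule are bounded by constants. Without these bounds the problem is $2\EXP$-hard, while the bound for the underlying entailment problem is $4\EXP$. We know of no better bounds.

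\paragraph{An illustrative example.}
A controller $x$ grants a resource to any number of workers $y$. The interaction $g(x,y)$ takes a $\p{free}$ controller and an $\p{idle}$ worker to the states $\p{busy}$ and $\p{crit}$, and the interaction $b(x,y)$ takes them back. The safe configurations are described as follows, with $*$ denoting disjoint union:
\begin{align*}
\p{work}_q(y,x)&\leftarrow y@q*b(x,y) && q\in\{\p{idle},\p{crit}\}\\
\p{star}_q(x)&\leftarrow x@q && q\in\{\p{free},\p{busy}\}\\
\p{star}_q(x)&\leftarrow \exists y\,.\;\p{star}_q(x)*g(x,y)*\p{work}_{\p{idle}}(y,x) && q\in\{\p{free},\p{busy}\}
\end{align*}
\[\p{mutex}\;:=\;\p{star}_{\p{free}}(x)\ \vee\ \exists y\,.\;\p{star}_{\p{busy}}(x)*g(x,y)*\p{work}_{\p{crit}}(y,x).\]
A program that adds or removes workers relies on the havoc invariance of assertions like this one. It lies outside the fragment of \cite{BBIinv}, because the controller has unbounded degree and the recursive rule has no component atom.

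\paragraph{The contributions of this paper.}
We consider assertions that are \emph{anchored}, and either \emph{established} or \emph{restricted} (\S\ref{sec:fragment}). They include $\p{mutex}$, the fragment of \cite{BBIinv}, and all havoc invariants in the examples of \cite{ABIK}.
\begin{enumerate}
\item We give a havoc proof system that is sound for all inductive definitions and \emph{complete} for these assertions (Theorem~\ref{thm:main}). It needs no degree bound, tightness or precision.
\item Havoc invariance of these assertions is $2\EXP$-complete, with no parameter bounded. It is $\EXP$-complete for bounded width, which covers the case where \cite{BBIinv} obtain $2\EXP$ (Theorem~\ref{thm:complexity}). Checking a whole annotated program is in $2\EXP$ too (Corollary~\ref{cor:annot}).
\item If either hypothesis is dropped, no effective proof system is sound and complete (Theorem~\ref{thm:undec}).
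\item The Hoare calculus is incomplete over $\CL$, whatever inductive definitions are added. After two amendments, one of which is needed for soundness, it is relatively complete over a small extension of $\CL$ (Theorem~\ref{thm:hoare}).
\end{enumerate}

\paragraph{Main challenges.}
The first difficulty is that an interaction can join components that lie far apart in the unfolding of an assertion. We give names to its participants and set aside everything built from named components only. Firing, and also every primitive command, then changes only this small part. The rest of the network is summarized once, independently of the change.

The second difficulty is to keep the summaries small. A network may be unfolded in unrelated ways before and after a step. When the degree is unbounded, a piece of the first unfolding can cut the second in arbitrarily many places. We show that the second unfolding can be rearranged so that \emph{all} pieces of the first cut it in only polynomially many places (Lemma~\ref{lem:cut}).

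\section{Configurations and Havoc}

We use the model of \cite{ABIK}, with interactions of any length as in \cite{BBIinv}. Let $\CC$ be a countably infinite set of \emph{components}. A \emph{behavior} consists of finite sets of ports and states, transitions $q\xrightarrow{p}q'$, and a finite set of \emph{interaction types}, which are nonempty tuples of ports. In \cite{ABIK} the types are all pairs of ports.

\begin{definition}
A \emph{fact} is either $c@q$, for a component $c$ and a state $q$, or an \emph{interaction} $\ia{c_1.p_1,\ldots,c_n.p_n}$, where $(p_1,\ldots,p_n)$ is an interaction type. A \emph{configuration} is a finite set of facts with at most one fact $c@q$ for each $c$. The component $c$ is \emph{present} if there is such a fact, and \emph{absent} otherwise.
\end{definition}

We write $+$ for the sum of multisets, and call a multiset of facts a configuration if it has no repetitions and its elements form one. The set of components occurring in an object $o$ is $\el(o)$, and $o$ is \emph{over} $K$ if $\el(o)\subseteq K$. The facts of $\gamma$ that are over $K$ form $\gamma|_K$. A configuration $\gamma$ is \emph{tight} if all of $\el(\gamma)$ is present. Its \emph{degree} is the largest number of interactions that share a component.

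\begin{definition}
There is a \emph{step} $\gamma\Rightarrow\gamma'$ if $\gamma$ contains an interaction $\ia{c_1.p_1,\ldots,c_n.p_n}$ with distinct $c_i$ and facts $c_i@q_i$, and $\gamma'$ results from replacing each $c_i@q_i$ by some $c_i@q_i'$ with $q_i\xrightarrow{p_i}q_i'$. A \emph{havoc} is a finite, possibly empty, sequence of steps.
\end{definition}

A \emph{store} $\nu$ maps variables to components, and a \emph{snapshot} is a pair $(\gamma,\nu)$. Havoc leaves the store unchanged. For a set $S$ of snapshots, $\mathfrak h(S)$ is the set reachable from $S$ by havoc.

\section{The Logic of Configurations}

The formul{\ae} of $\CL$ are
\begin{align*}
\phi::={}&\p{true}\mid\p{emp}\mid x=y\mid x@q\mid\ia{x_1.p_1,\ldots,x_n.p_n}\mid\p A(x_1,\ldots,x_n)\\
&\mid\phi*\phi\mid\phi\wedge\phi\mid\neg\phi\mid\exists x\,.\,\phi .
\end{align*}
A snapshot $(\gamma,\nu)$ satisfies $\p{emp}$ if $\gamma=\emptyset$, and a component or interaction atom $\alpha$ if $\gamma=\{\nu(\alpha)\}$. It satisfies $\phi_1*\phi_2$ if $\gamma=\gamma_1+\gamma_2$ with $(\gamma_i,\nu)\models\phi_i$. The other connectives are classical, and $x@\_$ stands for $\bigvee_q x@q$. We write $\sem\phi$ for the set of models, and call $\phi$ \emph{havoc invariant} if $\mathfrak h(\sem\phi)\subseteq\sem\phi$.

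An \emph{assertion} is a finite disjunction of formul{\ae} $\exists\vec y\,.\,\xi\wedge\pi$. Here $\xi$ is a $*$-conjunction of component, interaction and predicate atoms, and $\pi$ is a conjunction of equalities and disequalities; either may be empty. Predicates are defined by a \emph{set of inductive definitions} (SID), a finite set of rules $\p A(\vec x)\leftarrow\exists\vec y\,.\,\xi\wedge\pi$. The \emph{parameters} $\vec x=x_1,\ldots,x_n$, $n\ge1$, are distinct and include the free variables of the right-hand side.

An \emph{instance} of a rule gives its variables values in $\CC$ that satisfy $\pi$. It has a \emph{head}, which is a ground predicate atom, and a \emph{body}, which is a list of facts and ground predicate atoms. A \emph{derivation} $D$ is a finite ordered tree whose \emph{nodes} are labeled by instances. A node has one child for each atom of its body: a \emph{leaf} for a fact, and a node with that head for a predicate atom. The head of $D$ is that of its root, and its \emph{yield} $\gamma_D$ is the multiset of its leaves. Finally, $(\gamma,\nu)\models\p A(\vec x)$ if some derivation has head $\p A(\nu(\vec x))$ and yield $\gamma$.

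\subsection{Anchored Assertions}\label{sec:fragment}

The \emph{rules of} an assertion are those of the predicates on which it depends, directly or not.

\begin{definition}\label{def:anchored}
An \emph{anchor rule} has the form
\[\p A(\vec x)\leftarrow\exists\vec y\,.\;(x_1@q*\iota_1*\cdots*\iota_k*\p B_1(\vec z_1)*\cdots*\p B_h(\vec z_h))\wedge\pi\qquad(k,h\ge0),\]
where each $\iota_i$ is an interaction atom containing $x_1$, and the first argument of each $\p B_j$ occurs in some $\iota_i$. A \emph{loop rule} has the form
\[\p A(\vec x)\leftarrow\p A(\vec x)*\beta*\cdots*\beta,\qquad \beta=\exists\vec y\,.\;(\iota*\p B_1(\vec z_1)*\cdots*\p B_h(\vec z_h))\wedge\pi .\]
It has one or more copies of the same \emph{branch} $\beta$, whose interaction atom $\iota$ contains $x_1$ and the first argument of each $\p B_j$. The quantifiers are understood to be renamed apart and moved to the front. An assertion is \emph{anchored} if each of its rules is an anchor rule or a loop rule. Its own disjuncts are arbitrary.
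\end{definition}

The progressing and connected rules of \cite[\S7]{ABIK} and \cite{BBIdec,BBIinv} are anchor rules.\footnote{The logic of \cite{BBIdec,BBIinv} has separate atoms for the presence and the state of a component. Our comparisons are made in the logic of \cite{ABIK}, where the two go together.} Loop rules attach any number of neighbours to a component, and repeated branches count them modulo a constant.

\begin{definition}
An assertion $\phi$ is \emph{established} if, in each model $(\gamma,\nu)$, every component of $\el(\gamma)$ is present or belongs to $\nu(\fv(\phi))$.

The \emph{global} variables of $\phi$ are its free variables, together with the largest family of parameters such that every predicate atom in $\phi$ and its rules has a global variable at each position of the family. The assertion is \emph{restricted} if every disequality in $\phi$ and its rules has a global side.
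\end{definition}

Thus an assertion with tight models is established, and one without disequalities is restricted. The \emph{width} is the least $w\ge 2$ that bounds the number of variables and of spatial atoms in each rule and disjunct, the number of free variables, the length of atoms and interaction types, and the number of loop rules of each predicate. For a fixed behavior, the three constant bounds of \cite{BBIinv} bound the width. Indeed, a progressing rule passes all variables except $x_1$ to its predicate atoms, and a rule that repeats an interaction atom can be dropped.

\section{Reconfiguration Programs}\label{sec:programs}

\subsection{Syntax and Semantics}

The programs of \cite{ABIK} are
\begin{align*}
R::={}&\p{new}(q,x)\mid\p{delete}(x)\mid\p{connect}(\iota)\mid\p{disconnect}(\iota)\\
&\mid\p{with}\ \vec x:\theta\ \p{do}\ R\ \p{od}\mid R;R\mid R+R\mid R^* ,
\end{align*}
where $\iota$ is an interaction atom and the \emph{trigger} $\theta$ is a formula without predicates or quantifiers.

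The command $\p{new}(q,x)$ picks an absent $c$, adds $c@q$ and sets $x$ to $c$. The command $\p{connect}(\iota)$ adds $\nu(\iota)$, unless it is already there. The commands $\p{delete}(x)$ and $\p{disconnect}(\iota)$ remove the corresponding fact, and \emph{fault} if it is missing. A $\p{with}$ block chooses values for $\vec x$ such that $\theta*\p{true}$ holds, runs its body, and then gives $\vec x$ arbitrary values. The program $R_1;R_2$ runs $R_1$, a havoc and $R_2$, while $R_1+R_2$ runs one of the two. The loop $R^*$ runs zero or more rounds, each a havoc followed by $R$. Faults propagate. A triple $\hoare\phi R\psi$ is \emph{valid} if no run from a model of $\phi$ faults, and all terminating ones end in a model of $\psi$.

\subsection{The Hoare Calculus}

We use the following calculus, in which frames are built into the axioms and $\chi$ must be havoc invariant.
\begin{gather*}
\hoare{\phi}{\p{new}(q,x)}{x@q*\phi}\quad(x\notin\fv(\phi))\qquad
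\hoare{x@\_*\phi}{\p{delete}(x)}{\phi}\\
\hoare{(\iota*\phi)\vee(\phi\wedge\neg(\iota*\p{true}))}{\p{connect}(\iota)}{\iota*\phi}\\
\hoare{\iota*\phi}{\p{disconnect}(\iota)}{\phi}\\[1ex]
\frac{\hoare{\phi\wedge(\theta*\p{true})}{R}{\psi}\qquad \vec x\cap\fv(\phi)=\emptyset}{\hoare{\phi}{\p{with}\ \vec x:\theta\ \p{do}\ R\ \p{od}}{\exists\vec x\,.\,\psi}}\qquad
\frac{\hoare\phi{R_1}\psi\quad\hoare\phi{R_2}\psi}{\hoare\phi{R_1+R_2}\psi}\\[1ex]
\frac{\hoare\phi{R_1}\chi\quad\hoare\chi{R_2}\psi}{\hoare\phi{R_1;R_2}\psi}\qquad
\frac{\phi\models\chi\quad\hoare\chi R\phi}{\hoare\phi{R^*}\phi}\\[1ex]
\frac{\phi\models\phi'\quad\hoare{\phi'}R{\psi'}\quad\psi'\models\psi}{\hoare\phi R\psi}
\end{gather*}

Two points amend \cite{ABIK}. First, the frame rule is applied there to $\hoare{\p{emp}}{\p{connect}(\iota)}{\iota}$ without a side condition. With frame $\iota$ it gives $\hoare{\iota}{\p{connect}(\iota)}{\iota*\iota}$, which is invalid, since the command terminates and $\iota*\iota$ has no model. Second, the loop rule of \cite{ABIK} takes $\chi=\phi$. This is too demanding, because no havoc follows the last round.

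Let $\CL^+$ extend $\CL$ in two ways. For a component or interaction atom $\alpha$, the formula $\phi\setminus\alpha$ holds in $(\gamma,\nu)$ if $\gamma+\{\nu(\alpha)\}$ is a configuration that satisfies $\phi$ under $\nu$. Moreover, new predicates may be defined as least fixed points of rules with arbitrary right-hand sides, in which the new predicates occur positively. As usual for relative completeness \cite{Cook}, all true side conditions may be used in a proof.

\begin{theorem}\label{thm:hoare}
\begin{enumerate}
\item[(a)] Every provable triple is valid.
\item[(b)] Every valid triple of $\CL$ has a proof with formul{\ae} from $\CL^+$.
\item[(c)] Some valid triple $\hoare{\p{emp}}{R}{\p{true}}$ has no proof with formul{\ae} from $\CL$, over any SID.
\end{enumerate}
\end{theorem}

The argument for (c) also applies to the rules of \cite{ABIK}. In the rest of the paper we return to $\CL$ and discharge the side conditions.

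\section{A Complete Havoc Proof System}\label{sec:havoc}

\subsection{Local Triples}

Fix a nonempty finite list $X$ of variables. In this section, stores are defined on $X$, and $K=\nu(X)$ is the set of \emph{named} components. We write $\gamma^\circ$ for $\gamma$ without its facts over $K$.

\begin{definition}
An \emph{edit} $E$ maps a store $\nu$ and a configuration $F$ over $K$ either to a fault, or to a set of pairs $(F',\nu')$ with $F'$ a configuration over $K$ and $\nu'(X)\subseteq K$. It must commute with permutations of $\CC$.

Let $\phi,\psi$ be assertions with free variables in $X$. The \emph{local triple} $\ltr\phi E\psi$ is \emph{valid} if every model $(\gamma,\nu)$ of $\phi$ is \emph{good}, meaning that $E(\gamma|_K,\nu)$ is not a fault and $(\gamma^\circ+F',\nu')\models\psi$ for all $(F',\nu')\in E(\gamma|_K,\nu)$. The triple is \emph{admissible} if $\phi$ is established or $\psi$ is restricted.
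\end{definition}

The identity edit expresses entailment. Let $\p{fire}(F,\nu)=\{(F',\nu)\mid F\Rightarrow F'\}$, and let $X$ consist of $\fv(\phi)$ and as many further variables as the longest interaction type has ports. These variables can name the participants of any step. Hence
\begin{equation}\label{eq:fire}
\phi\text{ is havoc invariant}\iff\ltr\phi{\p{fire}}\phi\text{ is valid.}
\end{equation}

\begin{remark}
The havoc triples of \cite{ABIK} use regular expressions instead, and \cite[\S7]{ABIK} conjectures that the languages of frontier interactions are regular when the degree is bounded. This fails if the language of a formula means the sequences that some model can perform. Consider the chains of components that can each hold one token and pass it on, all initially empty. Let $i$ feed a token to the first component and $o$ take one from the last. Some chain performs $i^ko^\ell$ if and only if $\ell\le k$.
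\end{remark}

We add predicates $\Phi(X)$ and $\Psi(X)$ to the SID, with one rule for each disjunct of $\phi$ and $\psi$. We write $\Phi(\nu)$ and $\Psi(\nu)$ for their ground atoms. The width $w$ of a local triple counts these rules too, so $|K|\le w$.

\subsection{Views and Summaries}

The \emph{boundary} of a ground predicate atom $a$ is $\partial a=K\cup\el(a)$. For an instance $r$, let $W_r$ consist of $K$ and the values of all its variables. For a derivation $D$ with head $a$, let $U(D)$ be the union of the $W_r$ over its nodes, and let $\intr(D)=U(D)\setminus\partial a$ be its \emph{interior}.

\begin{definition}
A derivation with root instance $r$ and immediate subderivations $D_1,\ldots,D_h$ is \emph{tidy} if the $D_i$ are tidy and $W_r,\intr(D_1),\ldots,\intr(D_h)$ are pairwise disjoint. It is \emph{legal} if, moreover, its yield is a configuration.
\end{definition}

\begin{lemma}\label{lem:tidy}
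An admissible triple is valid if and only if $(\gamma_D,\nu)$ is good for every store $\nu$ and every legal derivation $D$ with head $\Phi(\nu)$.
\end{lemma}

A piece of a network is described by the partial derivations that it can supply. A \emph{clause} is an expression $H\multimap a$, where $a$ is a ground atom (a fact or a predicate atom) and $H$ is a multiset of ground atoms. Write $a\to^*H$ if $H$ is obtained from $a$ by repeatedly replacing the head of an instance by its body. A multiset $\delta$ of facts \emph{realizes} a multiset $M$ of clauses $H_i\multimap a_i$, written $\delta\Vdash M$, if $\delta=\sum_i\delta_i$ with $a_i\to^*H_i+\delta_i$ for all $i$. Let $[\delta]$ consist of the clauses $\emptyset\multimap f$ for $f\in\delta$.

We write $M\vdash M'$ if $M'$ results from $M$ by finitely many of these operations:
\begin{itemize}
\item[] \emph{identity}: add a clause $a\multimap a$;
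\item[] \emph{fold}: add a clause $H\multimap a$, where some instance has head $a$ and body $H$;
\item[] \emph{cut}: replace $H\multimap a$ and $H'+\{a\}\multimap a'$ by $H+H'\multimap a'$.
\end{itemize}
Clearly $\delta\Vdash[\delta]$. Realization is preserved by sums, by permutations of $\CC$, and by $\vdash$ on the right. A configuration $\gamma$ realizes $\{\emptyset\multimap\Psi(\nu)\}$ if and only if $(\gamma,\nu)\models\psi$.

\begin{definition}
A \emph{view} of $a$ is a pair $(M,I)$ of a multiset of clauses and a set $I\subseteq\el(M)\setminus\partial a$. Views are identified up to permutations that fix $\partial a$ pointwise. A legal derivation $D$ with head $a$ \emph{satisfies} the view if, for some such permutation $\sigma$,
\[\gamma_D^\circ\Vdash\sigma M\qquad\text{and}\qquad\sigma I=\el(\sigma M)\cap\intr(D).\]
A \emph{summary} of $a$ is a pair $(F,T)$ of a configuration over $\partial a$ and a finite set of views. The derivation $D$ \emph{matches} it if $F$ is the \emph{footprint} $\gamma_D|_{\partial a}$, and $D$ satisfies all views in $T$.
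\end{definition}

So $I$ marks the components that belong to the interior. The other components of $M$ outside the boundary are placeholders for the rest of the network.

\begin{definition}\label{def:follow}
Let $r$ be an instance with head $a$, facts $\gamma_r$ and predicate atoms $a_1,\ldots,a_h$. Summaries $(F_i,T_i)$ of the $a_i$ are \emph{compatible} if $\gamma_r+F_1+\cdots+F_h$ is a configuration. Its restriction to $\partial a$ is then their \emph{joint footprint}. A view $(M,I)$ of $a$ \emph{follows} from them if there are representatives $(M_i,I_i)$ of views in $T_i$ such that $W_r,I_1,\ldots,I_h$ are pairwise disjoint and
\[[\gamma_r^\circ]+M_1+\cdots+M_h\vdash M,\qquad I=\big(\el(M)\cap(W_r\cup I_1\cup\cdots\cup I_h)\big)\setminus\partial a.\]
\end{definition}

\begin{lemma}\label{lem:combine}
Let $D$ be tidy, and let its immediate subderivations be legal and match $(F_i,T_i)$. Then $D$ is legal if and only if these summaries are compatible. In that case, its footprint is their joint footprint, and it satisfies every view that follows from them.
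\end{lemma}

\subsection{Inference Rules}

A judgement $a\triangleright\cS$, or $r\triangleright\cS$, claims that every legal derivation with head $a$, or with root instance $r$, matches a summary from the finite set $\cS$. There are four rules.
\begin{gather*}
(\mathsf{LU})\ \frac{r\triangleright\cS\ \text{ for all $r$ with head $a$}}{a\triangleright\cS}\qquad
(\bowtie)\ \frac{a_1\triangleright\cS_1\quad\cdots\quad a_h\triangleright\cS_h}{r\triangleright\cS}\\[1ex]
(\mathsf{Edit})\ \frac{\Phi(\nu)\triangleright\cS_\nu\ \text{ for all $\nu$}}{\ltr\phi E\psi}\qquad
(\mathsf{Havoc})\ \frac{\ltr\phi{\p{fire}}\phi}{\phi\text{ is havoc invariant}}
\end{gather*}
In $(\mathsf{LU})$, instances are taken up to permutations that fix $\partial a$ pointwise. In $(\mathsf{Edit})$, stores are taken up to arbitrary permutations, and the premiss for $\nu$ uses $K=\nu(X)$. Both rules thus have finitely many premisses. The side conditions are as follows.
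\begin{itemize}
\item $(\bowtie)$: the $a_i$ are the predicate atoms of $r$. For each compatible choice of summaries from $\cS_1,\ldots,\cS_h$, some $(F,T)\in\cS$ consists of their joint footprint and of views that follow from them.
\item $(\mathsf{Edit})$: the triple is admissible. For each $(F,T)\in\cS_\nu$, the edit does not fault on $(F,\nu)$, and for each $(F',\nu')\in E(F,\nu)$ there is $(M,I)\in T$ with $M+[F']\vdash\{\emptyset\multimap\Psi(\nu')\}$.
\item $(\mathsf{Havoc})$: $X$ is chosen as in (\ref{eq:fire}).
\end{itemize}

\subsection{Cyclic Proofs}

A \emph{cyclic proof} is a finite tree of rule applications in which a judgement $a\triangleright\cS$ may be left as a \emph{bud}. A bud must be the image, under a permutation fixing $K$ pointwise, of the conclusion of some $(\mathsf{LU})$ application in the tree for the same $K$. The operations that witness the side conditions are part of the proof. Every cycle passes through $(\mathsf{LU})$, so no further trace condition \cite{BS} is needed.

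For completeness, we bound the views that a proof has to use. Let $m=13w^3$. The \emph{canonical summary} of a legal derivation is defined by induction. It consists of the footprint, and of all views with at most $m$ atom occurrences that follow from the canonical summaries of the immediate subderivations by cuts and at most $m$ folds. The next lemma is the core of the paper. It assumes nothing about the rules of $\phi$.

\begin{lemma}\label{lem:cut}
Let $\psi$ be anchored, and let $D$ be a legal derivation with head $\Phi(\nu)$ and canonical summary $(F,T)$. Suppose that $(\gamma_D^\circ+F',\nu')\models\psi$, where $F'$ is a configuration over $K$ and $\nu'(X)\subseteq K$. Then $M+[F']\vdash\{\emptyset\multimap\Psi(\nu')\}$ for some $(M,I)\in T$, by cuts and at most $|F'|+w+1$ folds.
\end{lemma}

\begin{theorem}\label{thm:main}
Over any SID, every local triple and every invariance claim with a cyclic proof is valid. Conversely, every valid admissible triple with an anchored postcondition has a cyclic proof. In particular, an anchored assertion that is established or restricted is havoc invariant if and only if this has a cyclic proof.
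\end{theorem}

\section{A Worked-out Example: Star Architectures}

We prove that $\p{mutex}$ is havoc invariant. Let $X=x,u_1,u_2$ and $c=\nu(x)$. For $J\subseteq K\setminus\{c\}$, let $L_J$ consist of the facts $d@\p{idle}$, $g(c,d)$ and $b(c,d)$ for $d\in J$. Let $T_0$ consist of the two views $(\{\p{star}_{q'}(c)\multimap\p{star}_{q'}(c)\},\emptyset)$, for $q'\in\{\p{free},\p{busy}\}$. They say that the unnamed workers can be added to a star whose controller is in either state. The induction hypothesis is
\[\p{star}_q(c)\triangleright\cS_q,\qquad\cS_q=\{(\{c@q\}+L_J,\;T_0)\mid J\subseteq K\setminus\{c\}\}.\]

Apply $(\mathsf{LU})$. For the anchor rule, the views in $T_0$ are identities. For the loop rule with $y=d$, one premiss of $(\bowtie)$ is a bud. The other gives $\p{work}_{\p{idle}}(d,c)$ the footprint $\{d@\p{idle},b(c,d)\}$, with the empty view if $d\in K$, and the view $(\{\emptyset\multimap\p{work}_{\p{idle}}(d,c)\},\emptyset)$ otherwise. If $d\in K$, compatibility forces $d\notin J\cup\{c\}$, so $d$ joins $J$ and the views are unchanged. If $d\notin K$, the footprint is unchanged. Each view of $T_0$ then follows by folding the loop rule of $\p{star}_{q'}$ and cutting three times.

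For $\Phi(\nu)$ we obtain three kinds of summaries:
\begin{enumerate}
\item those of $\cS_{\p{free}}$;
\item $(\{c@\p{busy},d@\p{crit},g(c,d),b(c,d)\}+L_J,\;T_0)$, if the critical worker $d$ is named;
\item $(\{c@\p{busy}\}+L_J,\;\emptyset)$, if it is not.
\end{enumerate}
The third footprint enables no step. A step turns a footprint of the first kind into one of the second, and conversely. In both cases we fold the controller and the named idle workers into $\p{star}_{q'}(c)$, where $q'$ is the new state of $c$. We cut with the view for $q'$, and fold the critical worker, if any, and the matching disjunct of $\p{mutex}$. The rules $(\mathsf{Edit})$ and $(\mathsf{Havoc})$ conclude the proof.

\section{Automated Proof Generation}\label{sec:auto}

\paragraph{Finding proofs.}
Let $N\ge w$ bound the total size of the behavior, the SID, the assertions and $X$.

\begin{theorem}\label{thm:upper}
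The validity of an admissible local triple with an anchored postcondition is decidable in time $2^{N^{O(w^4)}}$, counting an evaluation of the edit as one step. If the triple is valid, a cyclic proof is found in the same time. Whether an assertion is established is also decidable in this time.
\end{theorem}

\begin{theorem}\label{thm:complexity}
The following problems are $2\EXP$-complete, and $\EXP$-complete for each sufficiently large fixed bound on the width:
\begin{enumerate}
\item[(a)] havoc invariance of an anchored assertion that is established or restricted;
\item[(b)] entailment $\phi\models\psi$, where $\psi$ is anchored, and $\phi$ is established or $\psi$ is restricted.
\end{enumerate}
The lower bounds hold for a fixed behavior, anchor rules without disequalities, and tight models of bounded degree.
\end{theorem}

Hardness for $2\EXP$ was known \cite{BBIdec,BBIinv}; we include a short proof that gives both lower bounds.

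\paragraph{Checking annotated programs.}
The \emph{cut points} of a program are the places where a havoc occurs, namely each semicolon and the start of a round of each loop. A \emph{segment} is a control path from the start or a cut point to the next cut point or the end. An \emph{annotation} attaches assertions to the start, the end and the cut points. It is \emph{correct} if those at cut points are havoc invariant, and each segment forms a valid triple with the assertions at its two ends. By induction on runs, a correct annotation makes the triple for the whole program valid.

\begin{corollary}\label{cor:annot}
Consider annotations by anchored assertions that are all established or all restricted. Each correctness condition is equivalent to a local triple, which has a cyclic proof if and only if it is valid. Correctness is decidable in $2\EXP$.
\end{corollary}

In particular, no frames have to be supplied or inferred.

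\paragraph{Limits of completeness.}
Each of the following problems has a recursively enumerable complement. Being undecidable, it has no sound and complete proof system with checkable proofs.

\begin{theorem}\label{thm:undec}
The following problems are undecidable:
\begin{enumerate}
\item[(a)] havoc invariance of assertions that are both established and restricted;
\item[(b)] havoc invariance of anchored assertions;
\item[(c)] $\mathfrak h(\sem\phi)\subseteq\sem\psi$, for $\phi$ and $\psi$ anchored, established and restricted.
\end{enumerate}
\end{theorem}

Parts (a) and (b) show that both hypotheses of our results are needed. Part (c) shows that completeness cannot extend from invariance to arbitrary havoc postconditions. It also shows that cut points must be annotated: for tight $\phi$ and a fresh $y$, the inclusion in (c) is the validity of $\hoare{\phi}{\p{new}(q,y);\p{delete}(y)}{\psi}$. Parts (a) and (c) use known arguments \cite{ABIK,BBIinv,AK}, and (b) has an analogue for Separation Logic entailments \cite{EIPundec}.

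\section{Related Work}

The closest results are those of \cite{BBIdec,BBIinv}. They translate havoc invariance into entailment by tree transducers, and entailment into Separation Logic by listing the interactions of each component in a record of fixed size. The second translation is what requires bounded degree. We use neither.

In Separation Logic, the progress, connectivity and establishment conditions are due to Iosif, Rogalewicz and \v{S}im\'a\v{c}ek \cite{IRS}. Entailment in that fragment is $2\EXP$-complete \cite{EIPhard,MPZ}, and restricted disequalities can replace establishment \cite{EIPbeyond}. Our views adapt the forests of Matheja, Pagel and Zuleger \cite{MPZ} and the context predicates of Echenim, Iosif and Peltier \cite{EIPbeyond}. Complete cyclic proof systems for such entailments are given in \cite{IS,TNK,EP}. These works treat heaps, where each cell has boundedly many successors, and they have no havoc. Tidy derivations correspond to the injective models of \cite{IZ}.

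Loop rules are modeled on the regular graph grammars of Courcelle \cite{Courcelle} and the tree-verifiable grammars of Chimes, Iosif and Zuleger \cite{CIZ}; see \cite{BuIZ} for a related logic of relations. There, inclusion is decided through monadic second-order logic, which makes bare decidability plausible for our established assertions. Elementary bounds are known for regular grammars of tree-width two \cite{BIZ25} and of series-parallel graphs \cite{BIZ26}. The latter paper notes that the size of recognizers for tree-verifiable grammars is open. Lemma~\ref{lem:cut} gives a doubly exponential bound for anchored definitions of any width.

Part (b) of Theorem~\ref{thm:hoare} follows the classical pattern of Cook \cite{Cook}, with least fixed points providing expressiveness as in \cite{BG}.

\section{Conclusions and Future Work}

Havoc invariance has a sound and complete proof system, and an optimal decision procedure, for anchored assertions that are established or restricted. The same system proves all other conditions of an annotated program. It replaces the havoc rules of \cite{ABIK}, and we make no completeness claim for those rules.

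The classes $\EXP$ and $2\EXP$ are optimal, but we have not optimized the exponent $w^4$. Assertions with negation, broadcast interactions and an implementation are left for future work.

\begin{thebibliography}{99}\small
\bibitem{ABIK} E.~Ahrens, M.~Bozga, R.~Iosif, J.-P.~Katoen. Reasoning about reconfigurations of distributed systems. arXiv:2107.05253, 2021.
\bibitem{AK} K.~Apt, D.~Kozen. Limits for automatic verification of finite-state concurrent systems. \emph{Inf. Process. Lett.} 22, 1986.
\bibitem{BPS} Y.~Bar-Hillel, M.~Perles, E.~Shamir. On formal properties of simple phrase structure grammars. \emph{Z. Phonetik Sprachwiss. Kommunikationsforsch.} 14, 1961.
\bibitem{BG} A.~Blass, Y.~Gurevich. Existential fixed-point logic. LNCS 270, 1987.
\bibitem{BBIdec} M.~Bozga, L.~Bueri, R.~Iosif. Decision problems in a logic for reasoning about reconfigurable distributed systems. \emph{IJCAR} 2022. arXiv:2202.09637.
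\bibitem{BBIinv} M.~Bozga, L.~Bueri, R.~Iosif. On an invariance problem for parameterized concurrent systems. \emph{CONCUR} 2022. arXiv:2204.12117.
\bibitem{BIZ25} M.~Bozga, R.~Iosif, F.~Zuleger. Regular grammars for sets of graphs of tree-width 2. \emph{LICS} 2025. arXiv:2408.01226.
\bibitem{BIZ26} M.~Bozga, R.~Iosif, F.~Zuleger. Regular grammars as effective representations of recognizable sets of series-parallel graphs. arXiv:2604.24151, 2026.
\bibitem{BS} J.~Brotherston, A.~Simpson. Sequent calculi for induction and infinite descent. \emph{J. Log. Comput.} 21, 2011.
\bibitem{BuIZ} L.~Bueri, R.~Iosif, F.~Zuleger. Effective MSO-definability for tree-width bounded models of an inductive separation logic of relations. arXiv:2402.16150, 2024.
\bibitem{CYO} C.~Calcagno, H.~Yang, P.~O'Hearn. Computability and complexity results for a spatial assertion language for data structures. \emph{FSTTCS} 2001.
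\bibitem{CKS} A.~Chandra, D.~Kozen, L.~Stockmeyer. Alternation. \emph{J. ACM} 28, 1981.
\bibitem{CIZ} M.~Chimes, R.~Iosif, F.~Zuleger. Tree-verifiable graph grammars. \emph{LPAR} 2024. arXiv:2402.17015.
\bibitem{Cook} S.~Cook. Soundness and completeness of an axiom system for program verification. \emph{SIAM J. Comput.} 7, 1978.
\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs V. \emph{Theor. Comput. Sci.} 80, 1991.
\bibitem{DL} S.~Demri, R.~Lazi\'c. LTL with the freeze quantifier and register automata. \emph{ACM Trans. Comput. Log.} 10, 2009.
\bibitem{EIPhard} M.~Echenim, R.~Iosif, N.~Peltier. Entailment checking in separation logic with inductive definitions is 2-EXPTIME hard. \emph{LPAR} 2020.
\bibitem{EIPbeyond} M.~Echenim, R.~Iosif, N.~Peltier. Decidable entailments in separation logic with inductive definitions: beyond established systems. arXiv:2007.00502, 2020.
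\bibitem{EIPundec} M.~Echenim, R.~Iosif, N.~Peltier. Entailment is undecidable for symbolic heap separation logic formul{\ae} with non-established inductive rules. \emph{Inf. Process. Lett.} 173, 2022.
\bibitem{EP} M.~Echenim, N.~Peltier. A proof procedure for separation logic with inductive definitions and theory reasoning. arXiv:2201.13227, 2022.
\bibitem{IRS} R.~Iosif, A.~Rogalewicz, J.~\v{S}im\'a\v{c}ek. The tree width of separation logic with recursive definitions. \emph{CADE} 2013.
\bibitem{IS} R.~Iosif, C.~Serban. Complete cyclic proof systems for inductive entailments. arXiv:1707.02415, 2017.
\bibitem{IZ} R.~Iosif, F.~Zuleger. Expressiveness results for an inductive logic of separated relations. \emph{CONCUR} 2023. arXiv:2307.02381.
\bibitem{MPZ} C.~Matheja, J.~Pagel, F.~Zuleger. A decision procedure for guarded separation logic. \emph{ACM Trans. Comput. Log.} 24, 2023.
\bibitem{NSV} F.~Neven, T.~Schwentick, V.~Vianu. Finite state machines for strings over infinite alphabets. \emph{ACM Trans. Comput. Log.} 5, 2004.
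\bibitem{TNK} M.~Tatsuta, K.~Nakazawa, D.~Kimura. Completeness of cyclic proofs for symbolic heaps. arXiv:1804.03938, 2018.
\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:programs}}

\begin{proof}[Proof of Theorem \ref{thm:hoare}]
(a) The axioms are checked directly. For $\p{connect}$, the two disjuncts are the cases in which the interaction is, or is not, already there. In the rule for $\p{with}$, choosing $\vec x$ preserves $\phi$, and forgetting $\vec x$ leads from $\psi$ to $\exists\vec x\,.\,\psi$. In the rules for sequences and loops, each havoc starts in a model of $\chi$ and so ends in one. The other rules are immediate.

\smallskip
(b) The strongest postconditions of $\chi$ under $\p{new}(q,x)$, $\p{delete}(x)$, $\p{connect}(\iota)$ and $\p{disconnect}(\iota)$ are, in this order,
\[x@q*\exists x\,.\,\chi,\qquad\textstyle\bigvee_q\chi\setminus x@q,\qquad\iota*(\chi\vee\chi\setminus\iota),\qquad\chi\setminus\iota .\]
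The successors of $\chi$ under one step are defined by the disjunction $\p{step}(\chi)$, over all interaction types and transitions $q_i\xrightarrow{p_i}q_i'$, of
\[\exists\vec u\,.\,(\ia{u_1.p_1,\ldots,u_n.p_n}*\p{true})\wedge\big(u_1@q_1'*\cdots*u_n@q_n'*(\chi\setminus u_1@q_1\cdots\setminus u_n@q_n)\big),\]
with $\vec u$ fresh. Let $\hoare\phi R\psi$ be valid. For each occurrence $S$ of a subprogram, take new predicates $\p{In}_S$ and $\p{Out}_S$, whose parameters are all variables of the triple. Put $\p{In}_R\leftarrow\phi$. If $S$ is primitive, let $\p{Out}_S$ be the strongest postcondition of $\p{In}_S$. Otherwise use these rules:
\begin{itemize}
\item $S=\p{with}\ \vec x:\theta\ \p{do}\ S_1\ \p{od}$: $\p{In}_{S_1}\leftarrow(\exists\vec x\,.\,\p{In}_S)\wedge(\theta*\p{true})$ and $\p{Out}_S\leftarrow\exists\vec x\,.\,\p{Out}_{S_1}$;
\item $S=S_1+S_2$: $\p{In}_{S_i}\leftarrow\p{In}_S$ and $\p{Out}_S\leftarrow\p{Out}_{S_1}\vee\p{Out}_{S_2}$;
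\item $S=S_1;S_2$: $\p{In}_{S_1}\leftarrow\p{In}_S$, $\p{In}_{S_2}\leftarrow\p{Out}_{S_1}\vee\p{step}(\p{In}_{S_2})$ and $\p{Out}_S\leftarrow\p{Out}_{S_2}$;
\item $S=S_1^*$: $\p{Out}_S\leftarrow\p{In}_S\vee\p{Out}_{S_1}$ and $\p{In}_{S_1}\leftarrow\p{Out}_S\vee\p{step}(\p{In}_{S_1})$.
\end{itemize}
The rules transcribe the semantics, so their least solution consists of the snapshots in which runs from $\phi$ enter and leave each $S$. By validity, $\p{Out}_R\models\psi$, and the fact removed by a $\p{delete}$ or $\p{disconnect}$ command $S$ exists in all models of $\p{In}_S$.

Now $\hoare{\p{In}_S}{S}{\p{Out}_S}$ is provable by induction on $S$, using the rule of consequence throughout. For primitive $S$, use its axiom with the frame $\exists x\,.\,\p{In}_S$ for $\p{new}$, the frame $\p{In}_S\vee\p{In}_S\setminus\iota$ for $\p{connect}$, and the frame $\p{Out}_S$ otherwise. For $\p{with}$, weaken the precondition to $\exists\vec x\,.\,\p{In}_S$. For a sequence take $\chi=\p{In}_{S_2}$. For a loop take $\chi=\p{In}_{S_1}$, with $\p{Out}_S$ as pre- and postcondition. In both cases $\chi$ is closed under steps by its rule. Choice is immediate.

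\smallskip
(c) Over any SID, it is decidable whether a snapshot satisfies a $\CL$ formula. A quantifier needs to range only over the components of the configuration, the values of the free variables and one more component, and $*$ has finitely many splittings. The pairs of a subconfiguration and a ground predicate atom that derives it form a least fixed point. Up to renaming of components outside the configuration, this fixed point ranges over a finite set.

Programs simulate counter machines, over a behavior with one state and no transitions. Let $z$ be a present component. The control location $\ell$ is stored as the interaction $\ia{z.\ell,z.\ell}$. A counter with value $n$ is a ring through $z$ and $n$ further components, on a port $p$ of its own. Increment and decrement insert and remove the successor of $z$, and the zero test is the trigger $\ia{z.p,z.p}$. Each instruction is thus a $\p{with}$ block that binds all its variables except $z$. The machine is the iterated sum of these blocks, followed by a test for the final location.

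Take disjoint recursively enumerable sets $A$ and $B$ that no decidable set separates. Let $R_1$ create $z$, guess $n$, and run a machine that halts exactly if $n\in A$, leaving $n$ in the first counter and zero in the others. Call the resulting configuration $\gamma_n$. Let $R_2$ run a machine that halts exactly if $n\in B$, and then fault. The triple $\hoare{\p{emp}}{R_1;R_2}{\p{true}}$ is valid.

A proof of it would give a formula $\chi$ such that $\hoare{\p{emp}}{R_1}\chi$ and $\hoare\chi{R_2}{\p{true}}$ are valid. (With the additional rules of \cite{ABIK}, combine such formul{\ae} by $\vee$ and $\wedge$.) Let $\nu$ map every variable to the component $z$. Then $\{n\mid(\gamma_n,\nu)\models\chi\}$ contains $A$ and is disjoint from $B$. If $\chi$ is in $\CL$, this set is decidable, a contradiction.
\end{proof}

\section{Proofs from Section \ref{sec:havoc}}

\begin{proof}[Proof of Lemma \ref{lem:tidy}]
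One direction is trivial. For the other, let $(\gamma,\nu)$ be a model of $\phi$, and take a derivation with head $\Phi(\nu)$ and yield $\gamma$. Rename its instances from the root down. At each node, keep $K$ fixed, rename the arguments of the head as at the parent, and replace the other values injectively by components outside $K$ that were not used before. Each renaming is injective, so the result $D$ is a derivation. It is tidy by construction.

Let $g:\CC\to\CC$ send each new component to the one it replaces, and be the identity elsewhere. Then $g$ fixes $K$, maps $\CC\setminus K$ into itself, and maps the leaves of $D$ bijectively onto $\gamma$. Two equal facts, or two facts $c@q$ and $c@q'$, in $\gamma_D$ would give such a pair in $\gamma$. Hence $D$ is legal. Moreover $\gamma_D|_K=\gamma|_K$ and $g(\gamma_D^\circ)=\gamma^\circ$. By assumption $(\gamma_D,\nu)$ is good. It remains to show that $(\gamma_D^\circ+F',\nu')\models\psi$ implies $(\gamma^\circ+F',\nu')\models\psi$.

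Suppose that $\phi$ is established. All components of $\el(\gamma_D)\setminus K$ are then present in $\gamma_D$. They have distinct images, because $\gamma$ is a configuration. So $g$ agrees on $\el(\gamma_D)\cup K$ with a permutation, and permutations preserve satisfaction.

Suppose that $\psi$ is restricted, and apply $g$ to a derivation with head $\Psi(\nu')$ and yield $\gamma_D^\circ+F'$. Equalities are preserved. Global variables take values in $K$, and $g(d)\ne g(c)$ whenever $c\in K$ and $d\neq c$. So disequalities are preserved too, and we obtain a derivation of $\gamma^\circ+F'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:combine}]
We use the notation of Definition~\ref{def:follow}, with subderivations $D_i$. By tidiness, a component of $U(D_i)$ that also lies in $W_r$, or in $U(D_j)$ for some $j\ne i$, belongs to $\partial a_i$. Two conflicting facts have the same components. If they come from different summands of $\gamma_D=\gamma_r+\sum_i\gamma_{D_i}$, they therefore both occur in $\gamma_r+\sum_iF_i$. This proves the first claim. Likewise, a fact of $\gamma_{D_i}$ over $\partial a\subseteq W_r$ lies in $F_i$, which gives the footprint.

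Let $(M,I)$ follow by means of the $(M_i,I_i)$, and let $\sigma_i$ witness that $D_i$ satisfies $(M_i,I_i)$. The sets $\sigma_iI_i\subseteq\intr(D_i)$ are disjoint from each other and from $W_r$. So there is a permutation $\rho$ that fixes $W_r$ pointwise, agrees with $\sigma_i$ on $I_i$, and sends all other components of $M,M_1,\ldots,M_h$ outside $U(D)$.

Fix $i$. The permutations $\rho$ and $\sigma_i$ agree on $\partial a_i\cup I_i$. Both send every other component $c$ of $M_i$ outside $U(D_i)$. For $\sigma_i$ this is the definition of satisfaction. For $\rho$ it holds because $\rho(c)$ lies in $W_r\setminus\partial a_i$, or in $\intr(D_j)$ with $j\neq i$, or outside $U(D)$. Hence $\rho M_i=\tau\sigma_iM_i$ for a permutation $\tau$ fixing $U(D_i)$ pointwise, and so $\gamma_{D_i}^\circ\Vdash\rho M_i$.

Summing gives $\gamma_D^\circ\Vdash\rho([\gamma_r^\circ]+\sum_iM_i)$, and hence $\gamma_D^\circ\Vdash\rho M$. By the choice of $\rho$, a component of $M$ is sent into $\intr(D)$ exactly if it lies in $(W_r\cup\bigcup_iI_i)\setminus\partial a$. Thus $\rho I=\el(\rho M)\cap\intr(D)$.
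\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Let $\gamma'=\gamma_D^\circ+F'$, and let $Z$ be a derivation with head $\Psi(\nu')$ and yield $\gamma'$. We identify the leaves of $Z$ with the facts of $\gamma'$.

For a node $t$ of $D$, let $D_t$ be the subderivation at $t$. Write $\partial_t$, $\intr_t$ and $W_t$ for its boundary, its interior and the set $W_r$ of its root instance. Put $G_t=\gamma_{D_t}^\circ$. Both $\partial_t$ and $W_t$ have at most $2w$ elements. By tidiness, no component of $\intr_t$ is named or used outside $D_t$. Also $\el(G_t)\subseteq\intr_t\cup\partial_t$. Consequently:
\begin{equation}\label{eq:side}
\text{if $f\in\gamma'$ contains some $c\notin\partial_t$, then }\quad f\in G_t\iff c\in\intr_t .
\end{equation}
Order $\gamma'$ by listing $\gamma_D^\circ$ in the left-to-right order of $D$, followed by $F'$. Each $G_t$ is an interval. It is the concatenation of at most $w$ intervals, each of which is $G_{t'}$ for a child node $t'$ of $t$, or a single leaf child of $t$.

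\medskip\noindent\emph{Step 1: sorting $Z$.}
Every node of $Z$ except the root is an anchor node or a loop node, according to its rule. A \emph{spine} is a maximal path in which each node but the last is a loop node, followed by its child for the atom $\p A(\vec x)$. The spines partition the non-root nodes, and each ends in an anchor node. All nodes of a spine have the same head, whose first argument $c$ we call its \emph{anchor}. Every leaf attached to the spine contains $c$. One of these leaves is $c@q$, so distinct spines have distinct anchors.

A branch, with the subderivations below it, depends on its node only through the head. We may therefore permute the loop nodes of a spine, and exchange branches between its nodes that use the same rule. Neither operation changes the head or the yield. So assume that, on each spine, the nodes of each loop rule are consecutive, forming a \emph{run}, and that the branches of each run appear in the order of their interactions. A spine has at most $w$ runs.

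\medskip\noindent\emph{Step 2: few edges are cut.}
Let $S_t$ be the part of $Z$ that consists of the leaves in $G_t$, the anchor nodes with anchor in $\intr_t$, and the loop nodes all of whose interaction leaves are in $G_t$. An edge of $Z$ is \emph{crossing} if exactly one of its ends is in $S_t$. A node is \emph{mixed} if it is an anchor node with anchor in $\partial_t$, or a loop node with leaves both inside and outside $G_t$. By (\ref{eq:side}):
\begin{enumerate}
\item[(i)] If the anchor $c$ of a spine is not in $\partial_t$, then its nodes and all facts containing $c$ are inside $S_t$ when $c\in\intr_t$, and outside $S_t$ otherwise.
\item[(ii)] A node that is neither the root nor mixed is on the same side as its leaves.
\end{enumerate}
Call a spine a \emph{boundary spine} if its anchor is in $\partial_t$. There are at most $2w$ of them, and they carry all mixed nodes. Since $G_t$ is an interval, the nodes of a run that belong to $S_t$ are consecutive, and at most two nodes of the run are mixed. So a boundary spine has at most $2w+1$ mixed nodes and at most $2w$ crossing edges between its own nodes.

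The root and each mixed node have at most $w$ children. Consider a crossing edge from any other node $s$ to a child. By (ii), the child is a node. If it lies on the spine of $s$, this is a boundary spine, by (i). Otherwise it is the top of another spine, whose anchor occurs in an interaction leaf of $s$ by Definition~\ref{def:anchored}. By (i) and (ii), that spine is a boundary spine. The number of crossing edges is thus at most
\[w+2w\big(w(2w+1)+2w+1\big)\le13w^3=m .\]

Each connected component of $S_t$ gives a clause $H\multimap a$. Here $a$ is the head of its top node, or the fact itself if the component is a single leaf, and $H$ lists the atoms of the children that lie outside $S_t$. Let $M_t$ be the multiset of these clauses. The root is not in $S_t$, so the atom occurrences of $M_t$ correspond to the crossing edges. There are at most $m$ of them.

\medskip\noindent\emph{Step 3: the views are canonical.}
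We show by induction that the canonical summary of $D_t$ contains a view $(M_t,I_t)$ with $I_t\subseteq\intr_t$. Let $t_1,\ldots,t_h$ be the child nodes of $t$, and $r$ its instance. The sets $S_{t_i}$ are pairwise disjoint subsets of $S_t$. The leaves of $S_t$ outside them form $\gamma_r^\circ$.

Consider a node of $S_t$ that lies in no $S_{t_i}$. Its anchor is in $U(D_t)$, and by (i) it is in no $\intr_{t_i}$. So it is in $W_t$, and at most $2w$ spines carry such nodes. If the node is a loop node, then it has a leaf in $\gamma_r^\circ$, or it has leaves in two of the at most $w$ intervals that make up $G_t$. As runs are sorted, each run has at most $2w$ such nodes. Altogether there are at most $2w(1+2w^2)\le m$ nodes to consider.

Start from $[\gamma_r^\circ]+\sum_iM_{t_i}$, fold the instances of these nodes, and cut along every edge of $Z$ that joins two of the pieces. Since $Z$ is a tree, each cut merges two different clauses, and the result is $M_t$. The sets $I_{t_i}\subseteq\intr_{t_i}$ and $W_t$ are pairwise disjoint by tidiness. So $(M_t,I_t)$ follows, with $I_t$ given by Definition~\ref{def:follow}, and $I_t\subseteq\intr_t$.

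\medskip\noindent\emph{Step 4: the root.}
Let $t$ be the root of $D$, so that $\partial_t=K$ and $\el(\gamma')\subseteq\intr_t\cup K$. The leaves of $Z$ outside $S_t$ form $F'$. The nodes outside $S_t$ are the root, at most $w$ anchor nodes with anchor in $K$, and at most $|F'|$ loop nodes with a leaf in $F'$. Folding them and cutting as in Step~3 turns $M_t+[F']$ into $\{\emptyset\multimap\Psi(\nu')\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Soundness.} Fix a cyclic proof and a set $K$ used in it. We show that no legal derivation $D$ refutes a judgement of the proof, or an image of one under a permutation fixing $K$ pointwise. The argument is by induction on the height of $D$. For a judgement $r\triangleright\cS$, the immediate subderivations match summaries from the premisses, by the induction hypothesis. These summaries are compatible by Lemma~\ref{lem:combine}. The side condition of $(\bowtie)$ and the same lemma give a summary in $\cS$ that $D$ matches. For $a\triangleright\cS$, we may assume that it is a conclusion of $(\mathsf{LU})$. Rename $D$, fixing $\partial a$, so that its root instance is among the premisses. This changes neither its height nor the summaries it matches, and the previous case applies.

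Now consider $(\mathsf{Edit})$, and a legal $D$ with head $\Phi(\nu)$. It matches some $(F,T)\in\cS_\nu$, with $F=\gamma_D|_K$, so the edit does not fault. For $(F',\nu')\in E(F,\nu)$, take the view $(M,I)$ of the side condition. We have $\gamma_D^\circ\Vdash\sigma M$ for some $\sigma$ fixing $K$ pointwise. Hence $\gamma_D^\circ+F'\Vdash\sigma(M+[F'])$, and so $\gamma_D^\circ+F'\Vdash\{\emptyset\multimap\Psi(\nu')\}$. Thus $(\gamma_D,\nu)$ is good, and the triple is valid by Lemma~\ref{lem:tidy}. The rule $(\mathsf{Havoc})$ is sound by (\ref{eq:fire}).

\emph{Completeness.} Let $\cS(a)$ be the set of canonical summaries of legal derivations with head $a$. It is finite, since views have bounded size, and it commutes with permutations fixing $K$ pointwise. Let $r$ be an instance with head $a$, and choose compatible summaries from the sets $\cS(a_i)$ of its predicate atoms. They are the canonical summaries of legal derivations $D_i$. Renaming the interiors apart, and away from $W_r$, does not change these summaries. By Lemma~\ref{lem:combine}, $r$ and the renamed $D_i$ form a legal derivation. Its canonical summary lies in $\cS(a)$ and meets the side condition of $(\bowtie)$.

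So $a\triangleright\cS(a)$ is obtained by $(\mathsf{LU})$ and $(\bowtie)$ from judgements of the same form. There are finitely many atoms up to renaming. Expanding each once, and leaving later occurrences as buds, gives cyclic proofs of all $\Phi(\nu)\triangleright\cS(\Phi(\nu))$. If the triple is valid and $\psi$ is anchored, then $(\gamma_D,\nu)$ is good for each legal $D$ with head $\Phi(\nu)$. Lemma~\ref{lem:cut} then gives the side condition of $(\mathsf{Edit})$. The last claim of the theorem follows from (\ref{eq:fire}).
\end{proof}

\section{Proofs from Section \ref{sec:auto}}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Up to renaming, there are $N^{O(w)}$ stores, ground atoms and instances. A footprint is a subset of a set of $N^{O(w)}$ facts. A view with at most $m$ atoms mentions at most $mw$ components outside the boundary, so there are $N^{O(w^4)}$ such views. Hence an atom has $2^{N^{O(w^4)}}$ possible canonical summaries, and the same bound holds for tuples of at most $w$ summaries.

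By the completeness proof, the sets $\cS(a)$ are the least sets closed under forming the canonical summary from an instance and a compatible tuple. We compute them by saturation. For one instance and one tuple, we enumerate the representatives of at most $w$ views, at most $m$ folded instances, and the cuts. These involve $O(w^4)$ atoms and $O(w^5)$ components, which can be drawn from a fixed pool. So there are $N^{O(w^5)}\le2^{N^{O(1)}}$ possibilities.

Finally, we test the side condition of $(\mathsf{Edit})$, using cuts and at most $|F'|+w+1=N^{O(w)}$ folds. Each test takes time $2^{N^{O(w)}}$. If all tests succeed, we have a cyclic proof, and the triple is valid. If the triple is valid, they succeed by Lemma~\ref{lem:cut}.

For establishment, let $X=\fv(\phi)$, with a dummy variable added if this is empty, and let $K=\nu(\fv(\phi))$. The map $g$ in the proof of Lemma~\ref{lem:tidy} sends present components to present ones. So $\phi$ is established if and only if no legal derivation of $\Phi(\nu)$ has an absent component outside $\nu(\fv(\phi))$ in its yield. Run the same saturation, but replace the set of views by two items: the boundary components that occur in the yield, and a bit telling whether an interior component occurs in the yield and is absent. When a component of $W_r\setminus\partial a$ leaves the boundary, the first items and the footprints show whether it sets the bit. A dummy variable does not occur in any body, so its value can be taken fresh.
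\end{proof}

The lower bounds use one construction. Let $\p C_0$ and $\p C_1$ be predicate atoms with first argument $x$ and further arguments among $x,o,e$. Take states $0,1$ and ports $\mathit{sw},\mathit{lk}$ that their rules do not use, and let $0\xrightarrow{\mathit{sw}}1$ be the only transition. For $i=0,1$, add the anchor rules
\begin{align*}
\p G(o)&\leftarrow\exists e\,.\;o@i*\ia{o.\mathit{sw},e.\mathit{sw}}*\p G_i(e,o),\\
\p G_i(e,o)&\leftarrow\exists x\,.\;e@i*\ia{e.\mathit{lk},x.\mathit{lk}}*\p C_i .
\end{align*}
The only possible step moves $o$ and $e$ from state $0$ to state $1$. Hence:
\begin{itemize}
\item[$(\dagger)$] $\p G(o)$ is havoc invariant if and only if every model of $\p C_0$ in which $o$ and $e$ are distinct and absent is a model of $\p C_1$.
\end{itemize}
The right-hand condition is also the entailment $o@0*e@0*\p C_0\models o@0*e@0*\p C_1$.

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
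The upper bounds follow from Theorem~\ref{thm:upper}, applied to $\p{fire}$ and to the identity edit. The additional variables change the width by a constant factor at most.

Alternating exponential space is $2\EXP$, and alternating polynomial space is $\EXP$ \cite{CKS}. Fix an alternating machine for a $2\EXP$-complete language. We may assume that all computations halt, that non-halting configurations have two successors, and that configurations on input $u$ are \emph{rows} of $L=2^n$ letters, with $n$ polynomial in $|u|$. A row has $\#$ exactly at its ends, and exactly one letter carrying the machine state. Each inner letter of its $d$-th successor is a fixed function $\delta_d$ of the three nearest letters of the row.

A \emph{candidate} is a finite tree of letters made of such rows, starting with the initial one. After a universal row come two rows, in directions $1$ and $2$. After an existential row comes one, in either direction, and after an accepting row none. Rejecting rows are not allowed. An \emph{error} consists of consecutive letters $a,a',a''$ with $a'\ne\#$, and a letter $L-1$ edges below $a''$ that differs from $\delta_d(a,a',a'')$, where $d$ is the direction in which its row is entered. The input is rejected if and only if every candidate has an error.

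Consider nondeterministic top-down tree automata with polynomially many control states and a counter in $[0,L-1]$, which can be reset, incremented and tested for $L-1$. One such automaton accepts exactly the candidates. A second accepts a candidate exactly if it has an error: it guesses a path, remembers three letters and a direction, and counts $L-1$ edges.

Encode a tree node $c$ with letter $a$ by $c@a$, and its $d$-th child $c'$ by $\ia{c.p_d,c'.p_0}$. A control state becomes a predicate $\p P(x,b_1,\ldots,b_n,o,e)$, whose parameters $b_j$ hold the bits of the counter, with $o$ for zero and $e$ for one. A transition becomes an anchor rule with one interaction atom and one predicate atom per child. The test for $L-1$ is $b_1=\cdots=b_n=e$. An increment takes $n$ rules, of which the $j$-th requires $b_1=\cdots=b_{j-1}=e$ and $b_j=o$, and passes on $o,\ldots,o,e,b_{j+1},\ldots,b_n$. Let $\p C_0$ and $\p C_1$ be the initial atoms of the two automata. A model of either determines its tree, so by $(\dagger)$ both problems are $2\EXP$-hard. The models are tight and have degree at most three.

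For a polynomial-space machine, $L$ is polynomial and the counter fits into the control state. The parameters $b_j,o,e$ of the automata are then dropped. The width is constant, and we get $\EXP$-hardness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:annot}]
Havoc invariance is covered by (\ref{eq:fire}). A segment consists of entries into and exits from $\p{with}$ blocks, and at most one primitive command.

We first bound the witnesses of triggers, by the argument of \cite{CYO}. Let $\theta$ have $k$ spatial atoms, counting $\p{emp}$, and let $A$ be the set of facts that they denote under the current store. Two configurations agree on $\theta$ if they have the same facts in $A$, and their numbers of other facts are equal or both at least $k$. This follows by induction on subformul{\ae}, with $A$ fixed; for $\theta_1*\theta_2$, a number at least $k_1+k_2$ can be split to match any given splitting up to the thresholds $k_1$ and $k_2$. So if $\theta*\p{true}$ holds, some subconfiguration with at most $2k$ facts satisfies $\theta$.

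Let $X$ contain the variables of the program and the free variables of the annotation. Add one variable for each component chosen along the segment, and enough variables to name the components of such a witness for each trigger. Let $E$ run the segment on $F$, making all choices within $K$. A run on $\gamma|_K$ is also a run on $\gamma$ that leaves $\gamma^\circ$ untouched, and it faults on one exactly if it faults on the other. Conversely, every run on $\gamma$ arises in this way for suitable values of the added variables. So the condition for the segment is equivalent to a local triple, which is admissible and of polynomial size. There are at most exponentially many segments, and $E$ is computable in doubly exponential time. Apply Theorems~\ref{thm:main} and~\ref{thm:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
The complements are recursively enumerable, because satisfaction is decidable (proof of Theorem~\ref{thm:hoare}) and a configuration has finitely many havoc successors.

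(a) Inclusion of context-free languages is undecidable \cite{BPS}. Take two grammars in Greibach normal form, and turn each production $A\to aB_1\cdots B_k$ into the rule
\begin{align*}
\p A(x,y)\leftarrow\exists\vec z\,.\;\big(&x@a*\ia{x.p_1,z_0.p_0}*{}\\
&\p B_1(z_0,z_1)*\cdots*\p B_k(z_{k-1},z_k)\big)\wedge z_k=y .
\end{align*}
Let $\p C_i$ be the atom of the start symbol of grammar $i$, with arguments $x,o$. Its models with $o$ absent are the chains from $x$ to $o$ that spell a word of the language. Apply $(\dagger)$. The models of $\p G(o)$ are tight, and there are no disequalities.

(b) It is undecidable whether a one-way nondeterministic register automaton accepts all nonempty data words \cite{NSV,DL}. Such an automaton reads pairs of a letter and a datum. It compares the datum with its registers for equality, and may store it. Encode a position $c$ carrying $(a,d)$ by $c@a$ and $\ia{c.v,d.v}$, and link it to the next position $c'$ by $\ia{c.p_1,c'.p_0}$. Let $\p C_0$ generate all such chains, with $d$ existentially quantified.

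For $\p C_1$, take one predicate per control state, with the registers as parameters; the control state records which registers are filled. Each transition is an anchor rule with equalities and disequalities. A datum may coincide with a present component, but this is immaterial, since data are compared only with each other. Apply $(\dagger)$.

(c) Take a Turing machine with a one-way infinite tape. A component stores a tape symbol $a$, or a pair $(s,a)$ if it holds the head in machine state $s$. Neighbours in a chain are joined by one interaction for each machine state $s'$ and each direction. Through it, the holder of the head performs a move into $s'$ in that direction, and its neighbour changes from $a$ to $(s',a)$. Let $\phi$ describe the blank chains with the initial state on the first component, and $\psi$ the chains without the halting state. Both have tight models and are defined by anchor rules without disequalities. The inclusion holds if and only if the machine does not halt on the blank tape.
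\end{proof}

\end{document}
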